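\documentclass[aps,pra,preprint,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uv}{\mathbf{e}}

\begin{document}
\title{Defect-Free Atom Arrays from the Minimum Number of Shift Register Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arrays of optical microtraps load at random, and their vacancies must be removed before they can serve as qubit registers. We determine how many operations this takes in an architecture consisting of a static trap array, one rigidly movable array, and site-selective transfer between the two. Earlier sorting schemes for this hardware need a number of shifts that grows at least logarithmically with the atom number $N$. We prove that, for loading probability $p$, the optimum is $\lceil\log_2\log_{1/(1-p)}N\rceil$, with an ambiguity of one shift only when the argument of the ceiling is close to an integer. The optimal protocol packs every row without discarding an atom, uses shift vectors fixed in advance, and has nearly minimal total shift length. The result is asymptotic and assumes lossless operations. A simpler variant has explicit bounds at finite size and assembles $10^6$ atoms in six shifts at $p=0.6$.
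\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Neutral atoms in optical microtraps are among the leading platforms for quantum information processing \cite{Bluvstein}. Schlosser, Tichelmann, Kruse, and Birkl \cite{Schlosser} described a scalable architecture for this platform based on microlens arrays. It has two means of control. A spatial light modulator switches individual sites, and a shift register, made of a static and a movable trap array, carries all atoms in parallel by a common displacement. The filling of the register remained stochastic, with at most 37\% of single-atom sites in the Poissonian regime reported there.

Vacancies are now removed by imaging the array and rearranging the atoms \cite{Barredo,Endres}. Registers of 1024 atoms have been assembled in this way \cite{Sturm,Lim}, in Ref.~\cite{Sturm} with microlens arrays and parallel transport along one row or column at a time. For tweezer grids steered by crossed acousto-optic deflectors (AODs), Aoyama, Tomita, and Ino obtain plans with $O(\sqrt N)$ operations \cite{Aoyama}. Dynamic holograms move all atoms independently, at the cost of a new hologram for each small displacement \cite{Lin,Engel}. They lie outside the model studied here.

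Sorting with rigid shifts and site-selective transfer goes back to Weiss, Vala, and coworkers \cite{Weiss,Vala}, whose balancing and compacting scheme takes $O(\sqrt N)$ single-site shifts in two dimensions. The closest earlier work is that of Robens \emph{et al.} \cite{Robens}, who allow shifts of any length. Each of their iterations fills a fixed fraction of the vacancies, so that $O(\log N)$ iterations suffice. Logarithmic step counts are also known for permuting labeled atoms, where they are optimal \cite{Xu,Constantinides}. We are not aware of a sublogarithmic assembly protocol for this hardware, or of a matching lower bound.

In this work we reduce the number of shifts from order $\log N$ to order $\log\log N$ and determine its exact value. Each atom is allowed to take part in many shifts, so that $k$ shifts connect a target site to $2^k$ loading sites. Every additional shift can then square the probability of a vacancy, much as in the erasure recursion of polar codes \cite{Arikan}. The main task is to show that this ideal rate is attainable although no two atoms may share a trap and none is discarded.

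The proof borrows three ideas. The binary compaction of Lemma~\ref{lem:compact} is standard in parallel computing \cite{Leighton,Warren}. Removing density imbalances by flows along generic translations comes from the theory of equidecompositions \cite{Laczkovich,Marks}. Obtaining such flows from a Poisson equation is a method of random matching theory \cite{Caracciolo,Ambrosio}.

\section{Architecture for parallel register assembly}
\label{sec:architecture}

The static traps form a rectangular section of $\Z^2$. A region of $L$ columns and $H\le L$ rows is loaded. Each of its $M=HL$ sites independently holds one atom with probability $p$ and is empty with probability $q=1-p$. To its right lies an initially empty margin of $o(L)$ columns. One image reveals the occupied sites.

A \emph{shift} is specified by a lattice vector and a \emph{mask}, which is any subset of the atoms. The selected atoms are transferred to the movable array, displaced by the vector, and returned to the static array. No site may be doubly occupied afterwards. For vectors along the rows, the moving atoms can travel in the lanes between the rows, so this is the only constraint. We take all operations to be lossless and define
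\begin{equation}
\ell=\frac{\ln M}{\ln(1/q)},\qquad\text{so that}\quad q^{\ell}=1/M .
\end{equation}

\begin{theorem}
\label{thm:main}
Fix $p\in(0,1)$ and $\gamma\in(0,1/2)$, and let $L$ be sufficiently large.

(a) If $2^k\ge(1+\gamma)\ell$, there is a sequence of at most $k$ vectors along the rows, of total length at most $(1+\gamma)qL$ and independent of the loading, with the following property. With probability $1-O(M^{-\gamma/3})$, there are masks for which these shifts pack all atoms of every row onto the leftmost sites of that row. The masks are found by one maximum-flow computation per row.

(b) If $2^k\le(1-\gamma)\ell$, the probability that a prescribed set of at least $pM/2$ sites can be filled by $k$ shifts is at most $\exp(-M^{\gamma/2})$. This holds even if the vectors are chosen after imaging, atoms may be discarded, and the loaded array is enlarged to $M^{O(1)}$ sites.
\end{theorem}

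With probability tending to one, every row holds at least $pL-L^{2/3}$ atoms. Part (a) then fills a rectangle of $N=H\lfloor pL-L^{2/3}\rfloor$ sites, which contains all but a vanishing fraction of the atoms. Since $\ln N=\ln M+O(1)$, the minimum number of shifts for this target is, with probability tending to one,
\begin{equation}
k_{\min}=\left\lceil\log_2\frac{\ln N}{\ln(1/q)}\right\rceil ,
\label{eq:kmin}
\end{equation}
provided the argument of the ceiling stays a fixed distance from the integers. If it is close to an integer $n$, then $k_{\min}$ is $n$ or $n+1$. The total shift length is also optimal for this final pattern, up to the factor $1+\gamma+o(1)$, because the last atom of a row has to travel $(q-o(1))L$ sites.

The proof has the following components.
\begin{itemize}
\item A target site can be filled only if one of at most $2^k$ loading sites is occupied. This gives part (b) (see Section~\ref{sec:lower}).
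\item Each row is divided into interleaved subregisters of $\Theta(\ln M)$ sites. Once each holds the right number of atoms, all can be compacted together (see Section~\ref{sec:compaction}).
\item A constant number of preceding shifts, with generic lengths, balances these atom numbers (see Section~\ref{sec:lengths}).
\item Small groups of subregisters can be filled or emptied with the optimal failure exponent (see Section~\ref{sec:local}).
\item For large groups, the transport capacity across the boundary exceeds the density fluctuations (see Section~\ref{sec:balancing}).
\end{itemize}

\section{Minimum number of shift operations}
\label{sec:lower}

We prove the lower bound for a wider class of operations. In each step, let every atom either stay or move from $x$ to $\psi(x)$, where the injective map $\psi$ is chosen from a family with $\Phi$ members. We claim that, for any prescribed set of $N$ sites,
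\begin{equation}
\Pr[\text{the set can be filled in $k$ steps}]\le\Phi^k\exp\!\big(-N4^{-k}q^{2^k}\big).
\label{eq:lower}
\end{equation}

Fix the $k$ maps. Each target site can be reached from at most $2^k$ initial sites, its ancestors. Each initial site can reach at most $2^k$ final sites. Hence each ancestor set meets at most $4^k$ ancestor sets, itself included, and a greedy choice gives at least $N4^{-k}$ targets with disjoint ancestor sets. These sets are empty independently, each with probability at least $q^{2^k}$. A single empty one excludes success for all masks. Summing over the $\Phi^k$ sequences of maps gives Eq.~(\ref{eq:lower}).

For rigid shifts, $\Phi=M^{O(1)}$. If $2^k\le(1-\gamma)\ell$, then $N4^{-k}q^{2^k}\ge M^{\gamma-o(1)}$, whereas $k\ln\Phi=M^{o(1)}$. This proves Theorem~\ref{thm:main}(b).

The bound also limits more flexible hardware. Consider an array with both sides of order $\sqrt M$, and the masked in-order exchanges of AOD grids defined in Ref.~\cite{Constantinides}. Such a map is specified by two sets of rows and two sets of columns, so $\ln\Phi=O(\sqrt M)$. Equation~(\ref{eq:lower}) then excludes $2^k\le(\frac12-\gamma)\ell$. Independent steering of rows and columns can therefore lower the threshold for $k$ by at most $1+o(1)$.

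Two natural restrictions, by contrast, force a logarithmic count. If each atom moves only once, as in the scheme of Ref.~\cite{Robens}, the same proof applies with $k+1$ in place of $2^k$ and gives $k\ge(1-o(1))\ell$. If a row is packed with its order preserved, each atom is displaced by the number of vacancies to its left. This number takes $(pq+o(1))L$ distinct values, while $k$ shifts provide at most $2^k$ displacements. An optimal protocol must thus move atoms repeatedly and change their order.

\section{Compaction of interleaved subregisters}
\label{sec:compaction}

From here on, all shifts run along the rows. Masks can be chosen separately for each row. We therefore treat one row, with occupied set $X\subset\{0,\dots,L-1\}$, and add up the failure probabilities of the $H$ rows.

\begin{lemma}[\cite{Leighton,Warren}]
\label{lem:compact}
Let atoms occupy the positions $0\le y_0<\dots<y_{n-1}$, with fewer than $2^h$ vacancies in $[0,y_{n-1}]$. Then $h$ shifts by $-1,-2,\dots,-2^{h-1}$ bring them to $0,\dots,n-1$.
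\end{lemma}
\begin{proof}
The numbers $\delta_i=y_i-i$ are nondecreasing and lie in $[0,2^h)$. Move atom $i$ according to the binary digits of $\delta_i$. After $t$ shifts it sits at $i+2^t\lfloor\delta_i/2^t\rfloor$, which is strictly increasing in $i$.
\end{proof}

Let $k$ be the smallest integer with $2^k\ge(1+\gamma)\ell$. We use $j$ shifts for balancing and $h=k-j$ for compaction. Here $j$ is a large constant that depends only on $p$ and $\gamma$. It is fixed before $L\to\infty$, and the constants in $O(\cdot)$ may depend on it.

By the prime number theorem there is a prime $m=(1+\gamma/4+o(1))\,qL/2^h$. With $B=L/m$ we have, for large $L$,
\begin{equation}
B=\Theta(\ln M),\qquad 2^h=(1+\gamma/4+o(1))\,qB,\qquad q\,2^jB\ge(1+\gamma/2)\,\ell .
\label{eq:param}
\end{equation}
The subregisters are the residue classes $z\in\Z_m$. Let $A=|X|$, and let $d(z)$ be the number of sites of the final block $[0,A)$ in class $z$. By Hoeffding's inequality, $|A-pL|\le L^{2/3}$ in all rows, except with probability $2H\exp(-2L^{1/3})$. In that case
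\begin{equation}
d(z)=pB+O(1).
\label{eq:demand}
\end{equation}
For a function $f$ on the classes we write $f(U)=\sum_{z\in U}f(z)$.

Suppose that $j$ shifts by $w_1,\dots,w_j\in\{1,\dots,m-1\}$ leave exactly $d(z)$ atoms in each class $z$. We then call the row \emph{balanced}. All atoms lie in $[0,L+jm)$, where each class has at most $qB+O(1)<2^h$ vacancies. By Lemma~\ref{lem:compact}, the shifts $-m,-2m,\dots,-2^{h-1}m$ compact all classes at once and produce the block $[0,A)$. The margin is $jm=o(L)$, and the total shift length is below $(j+2^h)m\le(1+\gamma)qL$. It remains to show that balancing is possible.

Consider the network with vertices $(x,t)$, $x\in\Z$, $0\le t\le j$, and arcs from $(x,t-1)$ to $(x,t)$ and to $(x+w_t,t)$. Admissible sequences of shifts correspond to families of vertex-disjoint paths starting from $X$ in layer $0$. For $U\subset\Z_m$, let $r(U)$ be the largest number of such paths that end in the classes $U$. This is the number of atoms that can be brought into $U$ if other atoms may be discarded.

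\begin{lemma}
\label{lem:flow}
If $r(U)\ge d(U)$ for every $U\subset\Z_m$, the row can be balanced without discarding atoms.
\end{lemma}
\begin{proof}
Give every vertex $(x,t)$ capacity one. Join the vertices of layer $j$ in class $z$ to a node $z$, and join this node to the sink by an arc of capacity $d(z)$. Given a cut, let $U$ be the set of classes whose sink arcs are not cut. The cut must meet every path from $X$ to $U$, so its capacity is at least $d(\Z_m\setminus U)+r(U)\ge A$. The max-flow min-cut theorem gives an integral flow of value $A$. It uses every atom, meets every demand, and specifies the masks.
\end{proof}

We will bound $r(U)$ in comoving frames. For $\sigma\in\{0,1\}^j$, put $\sigma\cdot w=\sum_t\sigma_tw_t$ and $w_t^\sigma=(-1)^{\sigma_t}w_t$. Take a path $(x_t)$ that starts in $X+\sigma\cdot w$ and has steps in $\{0,w_t^\sigma\}$. Then $x_t-\sum_{t'>t}\sigma_{t'}w_{t'}$ is a path that starts in $X$, has steps in $\{0,w_t\}$, and has the same endpoint. Disjoint paths remain disjoint. We may therefore start from $X+\sigma\cdot w$ and use the shifts $w_t^\sigma$. We call this \emph{frame} $\sigma$.

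\section{Choice of the shift lengths}
\label{sec:lengths}

Let $G$ be the graph on $\Z_m$ with bonds between $z$ and $z\pm w_i$. Its Laplacian $(\Delta\varphi)(z)=\sum_{z'\sim z}[\varphi(z)-\varphi(z')]$ has eigenvalues $\lambda(\nu)$, $\nu\in\Z_m$. Let $\mu$ be the distribution of $\sigma\cdot w \bmod m$ for uniformly random $\sigma$. With $\hat f(\nu)=\sum_zf(z)e^{-2\pi\mathrm{i}\nu z/m}$ and $\theta_i=\pi\nu w_i/m$,
\begin{equation}
\lambda(\nu)=4\sum_{i=1}^j\sin^2\theta_i,\qquad|\hat\mu(\nu)|=\prod_{i=1}^j|\cos\theta_i| .
\end{equation}
We write $|\nu|$ for the distance of $\nu$ from $0$ modulo $m$. The operator $\Delta^{-1}$ is taken to annihilate constants.

\begin{lemma}
\label{lem:lengths}
For large $j$ and then large $m$, the lengths $w_i$ can be chosen so that

(i) $n\cdot w\not\equiv0\pmod m$ for all $n\in\Z^j$ with $0<\|n\|_\infty\le\ln m$;

(ii) $m^{-1}\sum_{\nu\ne0}|\hat\mu(\nu)|^4/\lambda(\nu)^2\le3\cdot0.38^j$;

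(iii) $\Psi=\sum_{\nu\ne0}1/(|\nu|\lambda(\nu))=O(\ln m)$.
\end{lemma}
\begin{proof}
Choose the $w_i$ independently and uniformly from $\{1,\dots,m-1\}$. Each relation in (i) has probability at most $1/(m-1)$, so (i) fails with probability $o(1)$.

Since $m$ is prime, for $\nu\ne0$ the residues $\nu w_i$ are again independent and uniform among the nonzero residues. The inequality of arithmetic and geometric means gives $\lambda\ge\prod_i|\sin\theta_i|^{2/j}$. Hence
\begin{equation}
\E\frac{|\hat\mu|^4}{\lambda^2}\le\Big(\E\frac{\cos^4\theta_1}{|\sin\theta_1|^{4/j}}\Big)^j,\qquad
\E\frac1\lambda\le\Big(\E\,|\sin\theta_1|^{-2/j}\Big)^j .
\end{equation}
For $j>4$, the averages on the right converge to finite integrals as $m\to\infty$. The first integral tends to $3/8<0.38$ as $j\to\infty$. By Markov's inequality, (ii) and (iii) each fail with probability at most $1/3$.
\end{proof}

We fix such lengths. By (i), every ball of fixed radius in $G$ can be identified with a ball in $\Z^j$, with $w_i$ corresponding to the unit vector $\uv_i$.

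Neither $L$ nor $A$ need be a multiple of $m$. The next lemma controls the resulting remainders.

\begin{lemma}
\label{lem:interval}
For every cyclic interval $J\subset\Z_m$, the function $\Delta^{-1}1_J$ changes by $O((\ln m)^{2/3})$ across any bond, uniformly in $J$.
\end{lemma}
\begin{proof}
The operator $P=1-\Delta/(4j)$ is a Markov operator with spectrum in $[0,1]$. On functions of mean zero,
\[
\Delta^{-1}=\frac1{4j}\sum_{n<T}P^n+P^T\Delta^{-1}.
\]
As $0\le P^n1_J\le1$, the first part changes by at most $T/(4j)$ across a bond. For the second part, we have $|\hat1_J(\nu)|/m\le1/(2|\nu|)$, and taking a difference across a bond multiplies mode $\nu$ by a factor of modulus at most $\lambda^{1/2}$. Using $(1-x)^T\le(xT)^{-1/2}$ for $0<x\le1$, its change is at most
\[
\sum_{\nu\ne0}\frac{(1-\lambda/4j)^T}{2|\nu|\,\lambda^{1/2}}\le(j/T)^{1/2}\,\Psi .
\]
Choose $T=\lceil(\ln m)^{2/3}\rceil$.
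\end{proof}

\section{Filling and emptying of small sets}
\label{sec:local}

We first consider the lattice $\Z^j$, loaded independently with probability $p$, and the successive shifts $\uv_1,\dots,\uv_j$. By reflection, the results also hold if some of the shifts are reversed. Distances are graph distances. Put $u=\lfloor1.9^j\rfloor$, and let $D\ge j$ be an integer to be fixed below.

\begin{lemma}
\label{lem:fill}
A set $W\subset\Z^j$ with $|W|\le u$ can be filled completely, except with probability $\varepsilon=e^{2ju}q^{2^j}$. Only sites within distance $j$ of $W$ are involved, and other atoms there may be discarded.
\end{lemma}
\begin{proof}
Use the layered network of Section~\ref{sec:compaction}, now on $\Z^j$, with $W$ in layer $j$. We first prove the following claim. If $C$ is a set of vertices and $s=|W|-|C|\ge1$, then at least $2^j+s-1$ vertices of layer $0$ are joined to $W$ by a path avoiding $C$.

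The claim is trivial for $j=0$. For the induction step, note that layers $1,\dots,j$ split into networks of dimension $j-1$, one for each value $a$ of the first coordinate. Let $s_a$ be the corresponding difference in slice $a$, and let $c_0$ be the number of vertices of $C$ in layer $0$. Then $\sum_as_a=s+c_0$.

Let $Y$ be the set of vertices of layer $1$ that are joined to $W$ avoiding $C$. Each slice with $s_a\ge1$ contains at least $2^{j-1}+s_a-1\ge s_a$ of them, and at least one such slice exists. Thus $|Y|\ge2^{j-1}+s+c_0-1$, and $Y$ meets at least $2^{j-1}$ lines parallel to $\uv_1$. The set of predecessors, $Y\cup(Y-\uv_1)$, exceeds $Y$ by at least one point on each of these lines. Removing the $c_0$ vertices of $C$ leaves at least $2^j+s-1$, as claimed.

Now suppose that $W$ cannot be filled. By Menger's theorem, some set $C$ with $|C|<|W|$ meets all paths from occupied sites to $W$. By the claim, $C$ determines at least $2^j$ sites that must all be empty. We may restrict $C$ to the fewer than $2^{j+1}u$ vertices from which $W$ can be reached. This leaves at most $(2^{j+1}u)^u\le e^{2ju}$ choices of $C$.
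\end{proof}

\begin{lemma}
\label{lem:empty}
A set $W\subset\Z^j$ with $|W|\le u$ can be emptied without discarding atoms, except with probability $\varepsilon'=ju\Pr[\mathrm{Bin}(D,q)<u]$. Only sites within distance $D$ of $W$ are involved.
\end{lemma}
\begin{proof}
Put $W_j=W$. Obtain $W_{t-1}$ from $W_t$ by deleting the foremost site of $W_t$ on each line parallel to $\uv_t$.

We first show that $W_0=\emptyset$. Otherwise, by induction on $t$, the set $W_t$ contains $2^t$ points that agree in the coordinates $t+1,\dots,j$. Indeed, the $2^{t-1}$ points found in $W_{t-1}$ lie on distinct lines parallel to $\uv_t$, and each has a further point of $W_t$ ahead of it. For $t=j$ this contradicts $|W|<2^j$.

Suppose that $W_{t-1}$ holds no atoms after shift $t-1$. In shift $t$, take each occupied site $y\in W_t\setminus W_{t-1}$ and push the run of consecutive atoms starting at $y$ forward by $\uv_t$. These runs lie on distinct lines. The pushes vacate the sites $y$, and every moved atom lands ahead of the foremost site of $W_t$ on its line. Hence $W_t$ holds no atoms after shift $t$.

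There are at most $u$ pushes in total, and each fills one vacancy. All pushes therefore stay within distance $D$ of $W$ if every segment $\{y+\uv_t,\dots,y+D\uv_t\}$, with $y\in W$ and $t\le j$, initially contains at least $u$ vacancies.
\end{proof}

Since $ju/2^j\to0$, we can take $j$ so large that $2\varepsilon^q\le q^{(1-\gamma/12)q2^j}$. By Eq.~(\ref{eq:param}), this gives
\begin{equation}
(2\varepsilon^q)^B\le M^{-(1-\gamma/12)(1+\gamma/2)}\le M^{-1-\gamma/3}.
\label{eq:exponent}
\end{equation}
After $j$ has been fixed, we take $D$ so large that $\varepsilon'^{\,p}\le\varepsilon^q$.

Now return to the row, in any frame $\sigma$. Let $W\subset\Z_m$ have at most $u$ elements and lie in a ball of fixed radius. Its $D$-neighborhood lies in a larger ball, which we identify with $Q\subset\Z^j$. By Lemma~\ref{lem:lengths}(i), the sites in these classes split into disjoint copies $\{x+n\cdot w:n\in Q\}$, where $x$ runs through the central class. Between $B-O(1)$ and $B+1$ copies lie entirely in the loaded segment, and they are loaded independently. Only $O(1)$ further copies meet the segment.

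We apply Lemma~\ref{lem:fill} or Lemma~\ref{lem:empty} in each complete copy. By Eq.~(\ref{eq:demand}), filling brings at least $d(W)$ atoms into the classes $W$ unless $qB-O(1)$ or more copies fail. Emptying leaves at most $d(W)$ atoms there unless $pB-O(1)$ or more copies fail. These two events have total probability at most
\[
2^{B+1}\big(\varepsilon^{qB-O(1)}+\varepsilon'^{\,pB-O(1)}\big)=O(M^{-1-\gamma/3}).
\]
There are $H$ rows, $2^j$ frames, and $O(m)$ sets $W$, and $Hm\le M$. We have proved the following.

\begin{lemma}
\label{lem:local}
Fix a radius. With probability $1-O(M^{-\gamma/3})$, the following holds in every row and frame, for every set $W$ of at most $u$ classes in a ball of that radius. Acting only within distance $D$ of $W$, one can bring at least $d(W)$ atoms into $W$, with discarding allowed. Alternatively, one can leave at most $d(W)$ atoms in $W$, without discarding.
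\end{lemma}

\section{Balancing of extended regions}
\label{sec:balancing}

Let $X_\sigma(z)$ be the initial number of atoms in class $z$ in frame $\sigma$. Define the averaged excess
\begin{equation}
\xi=2^{-j}\sum_\sigma X_\sigma-d=\mu*X_0-d ,
\end{equation}
which sums to zero. Put $\varphi=\Delta^{-1}\xi$, and $F(b)=\varphi(z)-\varphi(z')$ for an oriented bond $b=(z',z)$ with head $z$. Let $\partial U$ be the set of bonds between $U$ and its complement, oriented into $U$. Summing $\Delta\varphi=\xi$ over $U$ gives
\begin{equation}
\xi(U)=\sum_{b\in\partial U}F(b).
\label{eq:gauss}
\end{equation}

Next we define the transport capacity of a bond. If $z-z'\equiv w_i^\sigma$, let $g_\sigma(b)$ count the atoms of class $z'$, in frame $\sigma$, for which the site at displacement $w_i^\sigma$ is initially vacant. For a bond of direction $\pm w_i$, put
\begin{equation}
c(b)=\frac1{j2^j}\sum_{\sigma:\ w_i^\sigma\equiv z-z'}g_\sigma(b).
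\end{equation}
Half of the frames contribute, and each has at least $B-2$ relevant pairs of sites in the loaded segment. Hence $\E\,c(b)\ge pq(B-2)/(2j)$. Let $u_0=\lceil1.8^j\rceil$.

\begin{lemma}
\label{lem:bonds}
Let $j$ be large, and fix a radius. With probability $1-O(1/M)$, in every row, every set $S$ of at least $u_0$ oriented bonds with heads in a ball of that radius satisfies $\sum_{b\in S}[F(b)+c(b)]\ge0$.
\end{lemma}
\begin{proof}
Split $F=F^0+F^1$, where $F^0$ arises from $\mu*(X_0-\E X_0)$ and $F^1$ from $\mu*\E X_0-d$. Each of the functions $\E X_\sigma/p$ and $d$ is a constant plus the indicator of a cyclic interval. Lemma~\ref{lem:interval} gives $\max|F^1|=O((\ln m)^{2/3})=o(B)$, for every value of $A$. With $s=|S|$, it thus suffices to show that
\[
Z=\sum_{b\in S}[F^0(b)+c(b)]\ge\frac{spqB}{4j}.
\]
The mean of $Z$ exceeds this value by at least $\tau=spq(B-4)/(4j)$.

We use the bounded differences inequality \cite{McDiarmid}. It states that if changing the independent variable number $x$ changes $Z$ by at most $\alpha_x$, then $\Pr[Z\le\E Z-\tau]\le\exp(-2\tau^2/\sum_x\alpha_x^2)$.

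On bonds of direction $v$, the field $F^0$ is the convolution of $X_0-\E X_0$ with a kernel $\kappa_v$. This kernel satisfies $\hat\kappa_v(0)=0$ and $|\hat\kappa_v|\le|\hat\mu|\lambda^{-1/2}$ otherwise. Let $V_v$ be the set of heads of the bonds in $S$ with direction $v$. Changing the occupation of one site in class $y$ changes $Z$ by at most
\begin{equation}
\alpha(y)=\sum_v\Big|\sum_{z\in V_v}\kappa_v(z-y)\Big|+\frac1j\sum_{(z',z)\in S}\big[\mu(z'-y)+\mu(z-y)\big].
\end{equation}
Write $\|\hat f\|_4^4=m^{-1}\sum_\nu|\hat f(\nu)|^4$. For any $V\subset\Z_m$ we have $\|\hat1_V\|_4^4\le|V|^3$. Parseval's identity and the Cauchy--Schwarz inequality therefore give
\begin{equation}
\|1_V*f\|_2\le|V|^{3/4}\|\hat f\|_4 .
\end{equation}
Lemma~\ref{lem:lengths}(ii) gives $\|\hat\kappa_v\|_4^4\le3\cdot0.38^j$. Lemma~\ref{lem:lengths}(i) gives $\|\hat\mu\|_4^4=(\frac1{16}+\frac14+\frac1{16})^j=(3/8)^j$. Summing over the $2j$ directions, we obtain
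\[
\|\alpha\|_2\le5j\,s^{3/4}\,0.38^{j/4}.
\]

Each class contains at most $B+1$ loading sites. For large $B$, the failure probability is thus at most
\begin{equation}
\exp\Big(-\frac{2\tau^2}{(B+1)\|\alpha\|_2^2}\Big)\le\exp\Big(-\frac{p^2q^2B}{201\,j^4}\sqrt{\frac{s}{0.38^j}}\Big)\le\exp\Big(-\frac{p^2q^2B}{201\,j^4}\,2.17^j\Big).
\end{equation}
By Eq.~(\ref{eq:param}), $qB\ge2^{-j}\ell$. Since $2.17>2$, the bound is below $M^{-2}$ once $j$ is large, and this choice of $j$ does not depend on the radius. A union bound over $H$ rows and $O(m)$ sets $S$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\rho=u+D$ and $R=2\rho u_0$. Assume Eq.~(\ref{eq:demand}) and the conclusions of Lemmas~\ref{lem:local} and~\ref{lem:bonds} for radius $2R$. We verify the condition of Lemma~\ref{lem:flow} for an arbitrary set $U$.

\emph{Components of the boundary.} Surround the head of each bond of $\partial U$ by a ball of radius $\rho$. Link two bonds if their balls intersect. For a connected component $\Gamma$ of this relation, let $\mathcal N(\Gamma)$ be the union of its balls. These sets are connected and pairwise disjoint. Call $\Gamma$ \emph{small} if $|\Gamma|<u_0$, and \emph{large} otherwise.

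If $\Gamma$ is small, $\mathcal N(\Gamma)$ lies in a ball of radius $R$, and we view it in $\Z^j$. A unit square contains an even number of bonds of $\partial U$, and these are all linked. Hence every unit square contains an even number of bonds of $\Gamma$. Unit squares generate all cycles of $\Z^j$, so $\Gamma$, without its orientation, is the boundary of a set $W_\Gamma\subset\Z^j$. As $\Gamma$ is finite and $j\ge2$, we can take $W_\Gamma$ finite.

Each axis-parallel line through $W_\Gamma$ contains a bond of $\Gamma$, so each of the $j$ coordinate projections of $W_\Gamma$ has at most $|\Gamma|$ points. The Loomis--Whitney inequality \cite{Loomis} bounds $|W_\Gamma|^{j-1}$ by the product of the sizes of these projections. For large $j$ we get
\[
|W_\Gamma|\le(1.8^j)^{j/(j-1)}\le u .
\]
Every point of $W_\Gamma$ is then within distance $u$ of a head of $\Gamma$, so the $D$-neighborhood of $W_\Gamma$ lies in $\mathcal N(\Gamma)$.

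Inside the connected set $\mathcal N(\Gamma)$, the sets $U$ and $W_\Gamma$ have the same boundary bonds. Therefore $U$ coincides there either with $W_\Gamma$ or with its complement. Put $\eta_\Gamma=+1$ in the first case and $\eta_\Gamma=-1$ in the second. Equation~(\ref{eq:gauss}) gives
\begin{equation}
\sum_{b\in\Gamma}F(b)=\eta_\Gamma\,\xi(W_\Gamma).
\label{eq:small}
\end{equation}

\emph{Routing.} Let $\mathcal L$ be the union of the large components. For a frame $\sigma$ and an index $i$, perform the following operations.
\begin{itemize}
\item For each small $\Gamma$, apply Lemma~\ref{lem:local} to $W_\Gamma$. Use filling if $\eta_\Gamma=+1$ and emptying if $\eta_\Gamma=-1$.
\item For each $b\in\mathcal L$ of direction $w_i^\sigma$, use shift $i$ to move the $g_\sigma(b)$ atoms with vacant destinations across $b$ into $U$.
\item Leave all other atoms at rest in this frame.
\end{itemize}
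Operations for different components take place in the disjoint sets $\mathcal N(\Gamma)$, so they are compatible. Counting the atoms that end in $U$, we find
\begin{equation}
r(U)\ge X_\sigma(U)+\sum_{\Gamma\ \mathrm{small}}\eta_\Gamma\big[d(W_\Gamma)-X_\sigma(W_\Gamma)\big]+\sum_{\substack{b\in\mathcal L\\ \text{of direction }w_i^\sigma}}g_\sigma(b).
\end{equation}
We average over $\sigma$ and $i$ and use Eqs.~(\ref{eq:gauss}) and (\ref{eq:small}). The small components cancel, which leaves
\begin{equation}
r(U)-d(U)\ge\sum_{b\in\mathcal L}\big[F(b)+c(b)\big].
\label{eq:final}
\end{equation}

\emph{Grouping the large components.} Measure distances between bonds by their heads. By connectedness, each bond of $\mathcal L$ has at least $u_0$ bonds of $\mathcal L$ within distance $R$, itself included. Choose a maximal family of bonds in $\mathcal L$ at mutual distances greater than $2R$. Assign every bond of $\mathcal L$ to a nearest member of this family.

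Each resulting group lies within distance $2R$ of its center. It also contains all bonds of $\mathcal L$ within distance $R$ of the center, and so has at least $u_0$ elements. By Lemma~\ref{lem:bonds}, every group contributes a nonnegative amount to Eq.~(\ref{eq:final}). Hence $r(U)\ge d(U)$.

Lemma~\ref{lem:flow} now balances every row, and the compaction of Section~\ref{sec:compaction} completes the assembly. The total failure probability is $O(M^{-\gamma/3})$.
\end{proof}

\section{Prospects for the implementation in finite registers}
\label{sec:prospects}

The constant $j$ in the proof is large, and we do not claim that Eq.~(\ref{eq:kmin}) is exact for present array sizes. If surplus atoms are acceptable, however, the balancing stage can be omitted, and all constants become explicit.

Choose integers $n$, $m$, and $k$, and load $H$ rows of length $L=Bm$ with $B=n+2^k-1$. Here $m$ need not be prime. A class with at least $n$ atoms has fewer than $2^k$ vacancies. By Lemma~\ref{lem:compact}, the shifts $-m,\dots,-2^{k-1}m$ therefore fill the first $nm$ columns unless some class holds fewer than $n$ atoms. For $a=(n-1)/B<p$, the Chernoff bound gives
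\begin{equation}
P_{\mathrm{fail}}\le Hm\exp\Big[-B\Big(a\ln\frac ap+(1-a)\ln\frac{1-a}q\Big)\Big].
\label{eq:finite}
\end{equation}
Table~\ref{tab:finite} evaluates this bound for two square targets. For comparison, the estimate of Ref.~\cite{Robens} is a defect fraction of $q^{k+1}$ after $k$ iterations. It reaches the tabulated failure bounds at $k=15$ and $k=24$, although those authors note that optimizing each shift improves on their estimate.

\begin{table}[h]
\caption{Assembly without balancing at $p=0.6$, from Eq.~(\ref{eq:finite}). The last column is the target size divided by the mean number of loaded atoms.}
\label{tab:finite}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Target & Loaded region & $n$ & $m$ & Shifts $k$ & $P_{\mathrm{fail}}$ & Atoms used\\
\hline
$100\times100$ & $410\times100$ & 10 & 10 & 5 & $<5\times10^{-3}$ & 41\%\\
$1000\times1000$ & $3520\times1000$ & 25 & 40 & 6 & $<2\times10^{-4}$ & 47\%
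\end{tabular}
\end{ruledtabular}
\end{table}

Both protocols need switchable masks and a movable array with a long range along one axis. The register of Ref.~\cite{Schlosser} moved by one pitch per cycle and used static masks, so these are additional requirements. Shifts over one hundred sites have been demonstrated in optical lattices \cite{Robens}, and the translation of about 8000 tweezers over 15~cm has been characterized optically \cite{Menssen}.

What is reduced is the number of mask updates and trap transfers. The distance $(q-o(1))L$ must still be traveled. Atom loss is also outside Theorem~\ref{thm:main}. A lost atom does not obstruct the remaining shifts, so a loss probability of at most $\beta$ per atom and shift leaves an expected defect fraction of at most $k\beta$. Removing these defects requires a further image and further shifts.

\section{Conclusion}
\label{sec:conclusion}

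We have shown that site selection and a rigid shift register suffice to turn a randomly loaded array into a defect-free register with a doubly logarithmic number of shifts. This improves exponentially on the logarithmic count of earlier schemes. The threshold $2^k=\ln N/\ln(1/q)$ is sharp. It is set only by the requirement that each target site be connected to at least one atom.

In large arrays, no extra shifts are needed to avoid collisions, to fix the vectors in advance, to keep the total shift length nearly minimal, or to retain every atom. The exact optimum at moderate sizes, and its behavior under atom loss, remain open.

\begin{thebibliography}{99}
\bibitem{Bluvstein} D. Bluvstein \emph{et al.}, Nature \textbf{626}, 58 (2024).
\bibitem{Schlosser} M. Schlosser, S. Tichelmann, J. Kruse, and G. Birkl, Quantum Inf. Process. \textbf{10}, 907 (2011), arXiv:1108.5136.
\bibitem{Barredo} D. Barredo, S. de L\'es\'eleuc, V. Lienhard, T. Lahaye, and A. Browaeys, Science \textbf{354}, 1021 (2016).
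\bibitem{Endres} M. Endres \emph{et al.}, Science \textbf{354}, 1024 (2016).
\bibitem{Sturm} L. Sturm, M. Mittenb\"uhler, T. Gollerthan, M. Schlosser, and G. Birkl, arXiv:2608.12021.
\bibitem{Lim} D. Lim \emph{et al.}, arXiv:2604.07205.
\bibitem{Aoyama} K. Aoyama, T. Tomita, and F. Ino, arXiv:2604.05317.
\bibitem{Lin} R. Lin \emph{et al.}, Phys. Rev. Lett. \textbf{135}, 060602 (2025).
\bibitem{Engel} S. A. Engel, D. Gong, Z. Lin, L. Christakis, K.-K. Ni, and N. Y. Yao, arXiv:2610.27053.
\bibitem{Weiss} D. S. Weiss \emph{et al.}, Phys. Rev. A \textbf{70}, 040302(R) (2004).
\bibitem{Vala} J. Vala, A. V. Thapliyal, S. Myrgren, U. Vazirani, D. S. Weiss, and K. B. Whaley, Phys. Rev. A \textbf{71}, 032324 (2005).
\bibitem{Robens} C. Robens, J. Zopes, W. Alt, S. Brakhane, D. Meschede, and A. Alberti, Phys. Rev. Lett. \textbf{118}, 065302 (2017).
\bibitem{Xu} Q. Xu \emph{et al.}, Nat. Phys. \textbf{20}, 1084 (2024).
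\bibitem{Constantinides} N. Constantinides \emph{et al.}, arXiv:2411.05061.
\bibitem{Arikan} E. Ar{\i}kan, IEEE Trans. Inf. Theory \textbf{55}, 3051 (2009).
\bibitem{Leighton} F. T. Leighton, \emph{Introduction to Parallel Algorithms and Architectures} (Morgan Kaufmann, 1992).
\bibitem{Warren} H. S. Warren, Jr., \emph{Hacker's Delight} (Addison-Wesley, 2002), Chap.~7.
\bibitem{Laczkovich} M. Laczkovich, J. Reine Angew. Math. \textbf{404}, 77 (1990).
\bibitem{Marks} A. S. Marks and S. T. Unger, Ann. Math. \textbf{186}, 581 (2017).
\bibitem{Caracciolo} S. Caracciolo, C. Lucibello, G. Parisi, and G. Sicuro, Phys. Rev. E \textbf{90}, 012118 (2014).
\bibitem{Ambrosio} L. Ambrosio, F. Stra, and D. Trevisan, Probab. Theory Relat. Fields \textbf{173}, 433 (2019).
\bibitem{McDiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\bibitem{Loomis} L. H. Loomis and H. Whitney, Bull. Am. Math. Soc. \textbf{55}, 961 (1949).
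\bibitem{Menssen} A. J. Menssen \emph{et al.}, arXiv:2607.21554.
\end{thebibliography}

\end{document}
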